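\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Simple modules modulo prime powers]{Simple modules of symmetric groups modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $p$ be an odd prime, and let $D$ be a simple module of the symmetric group $S_n$ over $\F_p$. A \emph{lift} of $D$ modulo $p^m$ is a $(\Z/p^m)S_n$-module which is free over $\Z/p^m$ and reduces to $D$. We write $m(D)$ for the supremum of the $m$ for which a lift exists. One has $m(D)=\infty$ exactly when $D$ is a Specht module. The list of simple Specht modules was conjectured by James and Mathas and established by Lyle [L] and Fayers [F1, F2].

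The Kleshchev--Martin conjecture, which says that $\Ext^1(D,D)=0$, has just been proved by Boehmler and Marczinzik [BM]; see also Brundan, Savage and Webster [BSW2]. It implies that the universal deformation ring of $D$ is $\Z_p$ if $D$ is a Specht module, and $\Z/p^{m(D)}$ otherwise. What remains of the deformation problem is therefore the number $m(D)$, about which neither of these theorems gives any information when it is finite. Deformation rings are known for cyclic blocks [BC] and, in characteristic 2, for $S_4$ and $S_5$ [BL, BF]. For arbitrary $n$, the only bound we know of comes from Hensel's lemma and is linear in $\ord_p(n!)$.

In this paper we determine the deformation rings in all blocks with abelian defect groups, and we find the best possible bound in the other blocks. Our main result (Theorem \ref{main}) is the following:
\begin{quote}
\emph{If $D$ lies in a block of weight $w$ and is not a Specht module, then $p^{m(D)-1}\le w$.}
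\end{quote}
It has these consequences:

(a) If $w<p$, in particular if $n<p^2$, then $D$ lifts modulo $p^2$ if and only if it lifts to characteristic 0. Its universal deformation ring is $\Z_p$ if it is a Specht module, and $\F_p$ otherwise. The statement about lifting also holds for alternating groups.

(b) In any block, $D$ lifts to characteristic 0 as soon as it lifts modulo one power of $p$ larger than $n$. This bound and the bound in the theorem are attained for $n=p^m$, for every $m\ge2$.

For $w\ge p$ we do not compute $m(D)$ for each individual module.

The proof cuts the sum of the Murphy elements into $p$ central pieces, one for each residue, by means of the $p$-integral sums of seminormal idempotents [Mu]; see [GW, 1.5] for these idempotents in Hecke algebras. On a lift of $D$ the pieces act by scalars, which can be followed along the strings of the crystal. For a minimal counterexample we compute one of these scalars from each of the two neighbouring residues. Either the two answers are incompatible, or the module has so special a form that known results apply.

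The use of string ends to shrink a counterexample comes from Geranios, Kleshchev and Morotti [GKM]. The idea of following central elements under induction is that of [BM, BSW2], where it is applied to self-extensions over a field. The calculation in Section 2 adapts the curl relation of the Heisenberg category [Kh, BSW1] to coefficients in $\Z/p^m$.

\setcounter{section}{-1}
\section{Lifts}

In this section $G$ is a finite group and $D$ is an absolutely simple $\F_pG$-module with $\Ext^1(D,D)=0$. Throughout the paper $R=\Z/p^m$, and a bar denotes reduction modulo $p$.

\subsection{Deformation rings}

\begin{lemma}\label{unique}
\begin{enumerate}
\item If $M$ is a lift of $D$ over $R$, then $\End_G(M)=R$.
\item Any two lifts of $D$ over $R$ are isomorphic. If $D^{\oplus d}$, with $d\geq 1$, has a lift $U$ over $R$, then $D$ has a lift $M$, and $U\cong M^{\oplus d}$.
\item The universal deformation ring of $D$ is $\Z/p^{m(D)}$ if $m(D)$ is finite, and $\Z_p$ otherwise.
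\end{enumerate}
\end{lemma}

\begin{proof}
The module $M$ has $m$ composition factors, all isomorphic to $D$, and $\Hom_G(M,D)=\F_p$. Hence $\End_G(M)$ has length at most $m$, which gives (a).

Recall that a representation $V$ over $\Z/p^r$ has an obstruction class in $\Ext^2(\bar V,\bar V)$, compatible with direct sums. If the class vanishes, then $\Ext^1(\bar V,\bar V)$ acts transitively on the lifts of $V$ over $\Z/p^{r+1}$. Part (b) follows by induction on $r$.

The universal deformation ring is a quotient of a power series ring over $\Z_p$ in $\dim\Ext^1(D,D)$ variables [Ma]. This gives (c).
\end{proof}

\subsection{Invariant forms}
Let $S$ be a $\Z_pG$-lattice with an invariant symmetric bilinear form. We write $\bar S(r)$ for the image in $\bar S$ of $\{v\in S:\langle v,S\rangle\subseteq p^r\Z_p\}$.

\begin{lemma}\label{form}
Suppose that the form is nonzero modulo $p$, that $D$ is self-dual, and that $\bar S$ has head $D$ and contains $D$ only once. If $S$ maps onto a lift $M$ of $D$ over $R$, then $\bar S(1)=\bar S(m)=\rad\bar S$.
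\end{lemma}

\begin{proof}
The space $\Hom_G(\bar S,\bar S^*)$ has dimension 1, so the module of invariant $R$-valued forms on $S$ has length at most $m$. It is therefore generated by the given form. By Lemma \ref{unique}, $M\cong M^*$. Pulling back a perfect invariant form on $M$, we obtain a unit multiple of the given form modulo $p^m$. So the kernel $K$ of $S\to M$ satisfies $\langle K,S\rangle\subseteq p^m\Z_p$. The image of $K$ in $\bar S$ is $\rad\bar S$, and $\bar S(1)$ is a proper submodule.
\end{proof}

\section{Symmetric groups}

We collect here the known results which are used later. The simple $\F_pS_n$-modules are absolutely simple and self-dual [J]. Section 0 applies to them because of the following theorem.

\begin{theorem}[{[BM], [BSW2]}]\label{KM}
For $p$ odd, every simple $\F_pS_n$-module $D$ satisfies $\Ext^1(D,D)=0$.
\end{theorem}

\subsection{Diagrams and beads}
Let $\la$ be a Young diagram. The node in row $r$ and column $s$ has \emph{content} $s-r$, and is a \emph{$j$-node} if its content is congruent to $j$ modulo $p$. Let $n_j(\la)$ be the number of $j$-nodes and $\sigma_j(\la)$ the sum of their contents. We write $\la^{+j}$ for the result of adding all addable $j$-nodes, and $\la^{-j}$ for the result of removing all removable $j$-nodes.

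The integers $\la_r-r$, $r\ge1$, are the \emph{beads} of $\la$, and the other integers are its \emph{holes}. Adding a node of content $c$ moves a bead from $c-1$ to $c$. The residue class of $j$ modulo $p$ is called \emph{runner $j$}. A \emph{hook on runner $j$} is a hole $y$ together with a bead $x>y$, both on that runner. The \emph{weight} $w$ of $\la$ is the total number of hooks on runners; each of them satisfies $x-y\le pw$. The numbers $n_j$ and $w$ depend only on the block. The defect groups of the block are abelian if and only if $w<p$.

Transposition of diagrams interchanges beads and holes and sends position $x$ to $-1-x$. We call two statements \emph{dual} if they correspond under this symmetry.

By induction on the number of nodes,
\begin{equation}\label{Q}
Q_\la(u):=\frac{\prod_{\rm addable}(u-c)}{\prod_{\rm removable}(u-c)}
=u\prod_{\rm nodes}\frac{(u-c-1)(u-c+1)}{(u-c)^2},
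\end{equation}
where $c$ denotes the content. Summing the zeros and subtracting the poles congruent to $j$, we get
\begin{equation}\label{diagramsum}
\sigma_j(\la^{-j})+\sigma_j(\la^{+j})=\sigma_{j-1}(\la)+\sigma_{j+1}(\la)+n_{j-1}(\la)-n_{j+1}(\la).
\end{equation}

\subsection{Specht modules}\label{specht}
Let $S^\la_{\Z_p}$ be the Specht lattice of [J], with its usual form, and let $S^\la$ be its reduction. We use the following facts from [J, Sections 8--13].

Since $p$ is odd, different diagrams have non-isomorphic Specht modules. The module $S^\la\otimes\sgn$ is dual to the Specht module of the transposed diagram. If $\la$ is $p$-regular, the form is nonzero modulo $p$, and $S^\la$ has a simple head $D^\la$, which occurs in it once. If $D^\mu$ occurs in $S^\la$, then $\mu\trianglerighteq\la$. The restriction of $S^\la_{\Z_p}$ to $S_{n-1}$ is filtered by the Specht lattices obtained by removing one node, and the top quotient belongs to the removable node of least content.

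For a hole $y$ and beads $x>x'>y$ of $\la$ such that $x+x'-y$ is a hole, let $\la(x,x',y)$ be obtained by moving $x'$ to $y$ and $x$ to $x+x'-y$. Different triples give different diagrams.

\begin{theorem}[Jantzen--Schaper; see {[JM]}]\label{JS}
In the Grothendieck group, with suitable signs,
$$\sum_{r\ge1}[S^\la(r)]=\sum_{(x,x',y)}\pm\bigl(\ord_p(x-y)-\ord_p(x'-y)\bigr)\,[S^{\la(x,x',y)}].$$
\end{theorem}

\subsection{Simple Specht modules}

\begin{definition}
A runner is \emph{plain} if there is no hook on it. It is \emph{upper} if, for each hole $y$ on it, all beads $x>y$ of the diagram lie on this runner and give the same value of $\ord_p(x-y)$. Dually, it is \emph{lower} if, for each bead $x$ on it, all holes $y<x$ lie on this runner and give the same value of $\ord_p(x-y)$.
\end{definition}

The classification in [L, F1, F2] has the following form in terms of beads; see [F2, Section 2].

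\begin{theorem}\label{Fayers}
For $p$ odd, $S^\la$ is simple if and only if every runner of $\la$ is plain, upper or lower.
\end{theorem}

Most of the time we need only a consequence of it:
\begin{itemize}
\item[(J)] Let $S^\la$ be simple, and let $y<x$ be a hook on some runner. If a hole on another runner precedes $x$, then the runner of the hook is upper. In particular, no bead on another runner follows $y$.
\end{itemize}

\subsection{Murphy elements}
Let $L_r=\sum_{s<r}(s,r)$. These elements commute, and they act on the seminormal basis by the contents of the nodes. For $\mathbf i\in(\Z/p)^n$, let $e(\mathbf i)$ be the sum of the seminormal idempotents of all standard tableaux with residue sequence $\mathbf i$. This sum lies in $\Z_pS_n$ [Mu]. Hence the elements
$$z_j(u)=\sum_{\mathbf i}e(\mathbf i)\prod_{r:\,i_r=j}(u-L_r),\qquad
\sigma_j=\sum_{\mathbf i}e(\mathbf i)\sum_{r:\,i_r=j}L_r$$
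have coefficients in $\Z_p$. They act by scalars on every Specht lattice, so they are central. The scalar for $\sigma_j$ is $\sigma_j(\la)$.

Put $Q(u)=u\prod_j z_j(u-1)z_j(u+1)z_j(u)^{-2}$, expanded in powers of $u^{-1}$. It acts on $S^\la_{\Z_p}$ by $Q_\la(u)$. Kerov's formula for the cotransition measure [Ke] states that
$$u-Q_\la(u)=\sum_\mu \frac{n\dim S^\mu}{\dim S^\la}\,\frac1{u-c},$$
where $\mu$ is obtained from $\la$ by removing a node, of content $c$. Taking traces on Specht lattices, we can write it as an identity of central elements,
\begin{equation}\label{Kerov}
\sum_{r=1}^n (r,n)\,(u-L_n)^{-1}\,(r,n)=u-Q(u),
\end{equation}
where $(n,n)=1$.

\subsection{Branching rules}\label{branching}
Let $M$ be a finitely generated $\Z_pS_n$-module. Then $E_jM$ is the summand of its restriction to $S_{n-1}$ on which $L_n-j$ is nilpotent modulo $p$. Likewise $F_jM$ is the summand of $\Ind M$ on which right multiplication by $L_{n+1}-j$ is nilpotent modulo $p$. These functors are exact and biadjoint, compatibly with reduction, and they preserve freeness over $R$.

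For a simple module $D$, let $\ep_j(D)$ and $\ph_j(D)$ be the largest exponents $r$ with $E_j^rD\ne0$ and $F_j^rD\ne0$ respectively. We need the following results from [Kl, Chapters 5--11].

\begin{theorem}\label{Kl}
Let $D$ be simple of weight $w$, and write $\ep=\ep_j(D)$, $\ph=\ph_j(D)$.
\begin{enumerate}
\item When nonzero, $E_jD$ and $F_jD$ have simple heads $\tilde e_jD$ and $\tilde f_jD$. These operators make the set of all simple modules into the crystal of the basic representation of $\widehat{sl}_p$. In particular $\ph-\ep=\delta_{j0}+n_{j-1}+n_{j+1}-2n_j$.
\item $E_j^\ep D$ is a direct sum of $\ep!$ copies of $\tilde e_j^{\,\ep}D$, and $F_j^\ph D$ is a direct sum of $\ph!$ copies of $\tilde f_j^{\,\ph}D$.
\item If $\ep>0$, then $\tilde e_jD$ occurs $\ep$ times in $E_jD$, and the nilpotency index of $L_n-j$ on $E_jD$ is $\ep$.
\end{enumerate}
\end{theorem}

We denote the two ends of the $j$-string through $D$ by
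$$\hat e_jD=\tilde e_j^{\,\ep}D,\qquad \hat f_jD=\tilde f_j^{\,\ph}D.$$
Both have weight $w-\ep\ph$, as one sees from $w=n_0-\frac12\sum_j(n_j-n_{j+1})^2$.

Suppose that $S^\la$ is simple. Comparing (b) with the ordinary branching rule, we find that $\ep_j(S^\la)$ and $\ph_j(S^\la)$ are the numbers of removable and addable $j$-nodes, and that
\begin{equation}\label{ends}
\hat e_jS^\la=S^{\la^{-j}},\qquad \hat f_jS^\la=S^{\la^{+j}}.
\end{equation}

\section{Content sums of lifts}

\subsection{Definition of the content sums}
Fix $m$, and call a simple module $D$ \emph{liftable} if it has a lift $M$ over $R$. By Lemma \ref{unique}, $\sigma_j$ acts on $M$ by a scalar $\sigma_j(D)\in R$ which depends only on $D$. If $D=S^\la$, this is the class of $\sigma_j(\la)$. Similarly, $z_j(u)$ acts on $M$ by a monic polynomial congruent to $(u-j)^{n_j}$ modulo $p$.

\begin{lemma}\label{pass}
If $D$ is liftable, so are $\hat e_jD$ and $\hat f_jD$. For $k\ne j$, these three modules have the same value of $\sigma_k$.
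\end{lemma}

\begin{proof}
Apply Lemma \ref{unique}(b) to $E_j^\ep M$ and $F_j^\ph M$. On the part where $L_r$ has residue $j$, the elements $\sigma_k$ of $S_r$ and of $S_{r-1}$ differ by $\delta_{jk}L_r$.
\end{proof}

\subsection{The two ends of a string}
The identity \eqref{diagramsum} continues to hold when there is no diagram behind the lift.

\begin{proposition}\label{sum}
For every liftable $D$,
$$\sigma_j(\hat e_jD)+\sigma_j(\hat f_jD)=\sigma_{j-1}(D)+\sigma_{j+1}(D)+n_{j-1}-n_{j+1}.$$
\end{proposition}

\begin{proof}
Neither side changes when $D$ is replaced by $\hat e_jD$. So we may assume that $E_jM=0$, where $M$ is the lift of $D$. We may also assume $n\geq 1$, since for $n=0$ the claim is \eqref{diagramsum}. Write $\ph=\ph_j(D)$.

Let $\tau=(n,n+1)$. From $L_{n+1}\tau=\tau L_n+1$ we get
$$(u-L_{n+1})\,\tau\,(u-L_n)^{-1}=\tau-(u-L_n)^{-1}.$$
Conjugate by $(r,n)$ and sum over $1\le r\le n$. Since $L_{n+1}$ commutes with $S_n$, \eqref{Kerov} gives
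\begin{equation}\label{curl}
\sum_{r=1}^n(r,n)\,\tau\,(u-L_n)^{-1}(r,n)=Q(u)(u-L_{n+1})^{-1}-1.
\end{equation}

Let $g\in R[u]$ be the characteristic polynomial of $L_n$ on $M$. Then $g(j)$ is a unit, and $g(u)(u-L_n)^{-1}$ acts on $M$ as a polynomial in $u$. By \eqref{Kerov}, $g(u)Q(u)$ acts on $M$ by a monic polynomial $h\in R[u]$. Multiply \eqref{curl} by $g(u)$ and apply it to $1\otimes v\in\Ind M$. The left side becomes a polynomial, and the coefficient of $u^{-1}$ gives $h(L_{n+1})\otimes v=0$.

A monic polynomial over $R$ is uniquely the product of a monic factor congruent to a power of $u-j$ and a monic factor whose value at $j$ is a unit. Let $h_j$ be the first factor for $h$. Then right multiplication by $h_j(L_{n+1})$ is zero on $F_jM$. By uniqueness of the factorization, we have on $M$
$$h_j(u)\,z_j(u)^2=u^{\delta_{j0}}\,z_{j-1}(u-1)\,z_{j+1}(u+1).$$
Consequently $h_j=u^\ph-\gamma u^{\ph-1}+\cdots$, where
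$$\gamma=\sigma_{j-1}(D)+\sigma_{j+1}(D)+n_{j-1}-n_{j+1}-2\sigma_j(D).$$
If $\ph=0$, this says that $\gamma=0$, as required.

Suppose $\ph>0$. Right multiplication by $L_{n+r}$ and by $(n+r,n+r+1)$ gives operators $x_r$ and $\tau_r$ on $F_j^\ph M$. For a polynomial $f$, let $f^r$ be obtained by interchanging $x_r$ and $x_{r+1}$, and put $\delta=x_r-x_{r+1}$, $\partial_rf=(f-f^r)/\delta$. Then $\tau_rf=f^r\tau_r-\partial_rf$. If $f$ acts as zero, it follows that $(\partial_rf)(\delta\tau_r+1)=0$. But $(\delta\tau_r+1)^2=1-\delta^2$ is invertible, since $\delta$ is nilpotent. So $\partial_rf$ also acts as zero.

Starting from $h_j(x_1)=0$, we conclude that the divided differences $h_j[x_1,\dots,x_r]$ vanish for $r\le\ph$. Newton's interpolation formula now gives $h_j(u)=\prod_r(u-x_r)$ on $F_j^\ph M$. Thus $\sum_r x_r=\gamma$, that is, $\sigma_j(\hat f_jD)=\sigma_j(D)+\gamma$. This is the claim.
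\end{proof}

\section{Strings which end in Specht modules}

\subsection{Windows}\label{windows}
In this section we fix an integer $i$ and a diagram $\nu$ without removable $i$-nodes such that $S^\nu$ is simple. We suppose that $\nu$ has $N=a+b$ addable $i$-nodes, where $a,b\ge1$, and we put $D=\tilde f_i^{\,a}S^\nu$.

\emph{Level} $l$ consists of the two positions $pl+i-1$ and $pl+i$, followed by the \emph{window}
$$W_l=\{pl+i+1,\dots,pl+i+p-2\}.$$
A window is \emph{empty} if it has no beads, \emph{full} if it has no holes, and \emph{justified} if its beads precede its holes. Let $A$ and $B$ be the sets of levels at which $\nu$ has a bead on runner $i-1$ and on runner $i$ respectively. Then $B\subseteq A$, and we write
$$A\setminus B=\{c_1<\dots<c_N\}.$$
These are the levels of the addable $i$-nodes. For $0\le r\le a$, let $\nu[r]$ be obtained by adding all of these nodes except the $b$ at levels $c_{r+1},\dots,c_{r+b}$.

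\begin{lemma}\label{win}
\begin{enumerate}
\item If $l<c_N$ and $l\notin A$, then $W_k$ is empty for all $k\ge l$.
\item If $s<N$ and $W_{c_s}$ is empty, then $W_k$ is empty for all $k\ge c_s$.
\item If $l>c_1$ and $l\in B$, then $W_k$ is full for all $k<l$.
\item If $s>1$ and $W_{c_s-1}$ is full, then $W_k$ is full for all $k<c_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), runner $i-1$ has a hook from level $l$ to level $c_N$, and runner $i$ has a hole at level $l$. Apply (J).

In (b), a bead in a later window would form a hook with a hole in $W_{c_s}$. The hole on runner $i$ at level $c_s$ precedes that bead, and the bead on runner $i-1$ at level $c_N$ follows that hole. This contradicts (J).

Parts (c) and (d) are dual to (a) and (b).
\end{proof}

\subsection{Specht modules inside a string}

\begin{lemma}\label{inside}
$D$ is a Specht module if and only if $b=1$ and there is an $r$ for which the following conditions hold:
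\begin{itemize}
\item[(U)] if $r<a$, then runner $i$ of $\nu[r]$ is upper;
\item[(L)] if $r>0$, then runner $i-1$ of $\nu[r]$ is lower.
\end{itemize}
In particular, the answer depends only on $a$, $A$, $B$ and the number of beads in each window.
\end{lemma}

\begin{proof}
Suppose $D=S^\kappa$. Then $\kappa^{-i}=\nu$ by \eqref{ends}, so $\kappa$ is obtained by adding the nodes at $a$ of the levels $c_s$ and omitting the others. Let $c$ be an omitted level and $c'$ an added one.

If $c<c'$, runner $i$ of $\kappa$ has a hook from level $c$ to level $c'$, and runner $i-1$ has a hole at level $c'$. By (J), runner $i$ is upper, and $c$ is the largest omitted level. Dually, if $c'<c$, then runner $i-1$ is lower and $c$ is the smallest omitted level. If there were two omitted levels, an added level would lie above the smaller or below the larger, which is impossible. Thus $b=1$, and (U) and (L) hold.

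Conversely, suppose that $b=1$ and that $\kappa=\nu[r]$ satisfies (U) and (L). A runner other than $i-1$ and $i$ which is plain, upper or lower for $\nu$ remains so for $\kappa$, since no bead has passed through a window. If $r=0$, then by (U) the first hole on runner $i$ is at level $c_1$, and runner $i-1$ has beads exactly at the levels $\le c_1$. So runner $i-1$ is plain. The case $r=a$ is dual. By Theorem \ref{Fayers}, $S^\kappa$ is simple. It has $\ep_i=a$ and $\hat e_iS^\kappa=S^\nu$, so it equals $D$.
\end{proof}

\begin{corollary}\label{P}
A simple Specht module with $\ep_j\ge1$ has $\ph_j\le1$. \qed
\end{corollary}

\subsection{The neighbouring residue}
Let $j=i+1$, and let $C$ be the set of levels $l$ for which $pl+i+1$ is a bead of $\nu$. Put
$$t=|C\cap(A\setminus B)|,\qquad \alpha=|C\setminus A|,\qquad \beta=|B\setminus C|.$$
Counting nodes, we have
\begin{equation}\label{abt}
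\ep_j(S^\nu)=\alpha+t,\qquad \ph_j(S^\nu)=\beta,\qquad \ep_j(S^{\nu^{+i}})=\alpha.
\end{equation}

\begin{lemma}\label{sl3}
\begin{enumerate}
\item $\ep_j(D)=\alpha+\max(t-a,0)$ and $\ph_j(D)=\beta+\max(a-t,0)$.
\item If $t>a$, then $\hat e_i\hat e_jD$ has $\ep_j=a$ and $\ph_j=\beta+t-a$.
\item If $t\le a$, then $\hat f_jD$ has $\ep_i=t$ and $\ph_i=\beta+b$. Moreover $\hat f_i\hat e_jD=\hat e_j\hat f_iD$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p\ge3$, the component of $D$ for the residues $i,j$ is the crystal of a simple $sl_3$-module. Realize it by semistandard tableaux with at most two rows and entries $1,2,3$ [KN]. Here $\tilde f_i$ changes a 1 into a 2, and $\tilde f_j$ changes a 2 into a 3. For the letters $k,k+1$, one reads the second row before the first, and pairs each $k+1$ with a later $k$ in the manner of brackets. The ends of the string are reached by changing all unpaired letters.

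A tableau killed by $\tilde e_i$ has no 2 in its first row. Together with \eqref{abt}, this determines the tableau of $S^\nu$, and hence that of $D$. Writing the two rows with a stroke between them,
$$S^\nu=1^{\beta+N}3^\alpha\,/\,2^\beta3^t,\qquad D=1^{\beta+b}2^a3^\alpha\,/\,2^\beta3^t.$$
This gives (a). For $t>a$ we find
$$\hat e_i\hat e_jD=1^{\beta+N+\alpha}\,/\,2^{\beta+t-a}3^a,$$
and for $t\le a$ we find
$$\hat f_jD=1^{\beta+b}2^t3^{\alpha+a-t}\,/\,3^{\beta+t},\qquad
\hat f_i\hat e_jD=\hat e_j\hat f_iD=1^\beta2^{N+\alpha}\,/\,2^\beta3^t.$$
Parts (b) and (c) can be read off from these tableaux.
\end{proof}

\section{The bound on $m(D)$}

\begin{theorem}\label{main}
Let $p$ be odd, and let $D$ be a simple $\F_pS_n$-module in a block of weight $w$. If $D$ lifts modulo $p^m$ and $p^{m-1}>w$, then $D$ is a Specht module.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A minimal counterexample}
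Fix $m$. Choose a counterexample $D$ with $w$ minimal and, subject to this, with $n$ minimal. If $\ep_k(D)>0$, then $\hat e_kD$ is a Specht module, by Lemma \ref{pass} and minimality. If also $\ph_k(D)=0$, then $D=\hat f_k\hat e_kD$ is a Specht module by \eqref{ends}. Therefore
\begin{equation}\label{interior}
\ep_k(D)>0\quad\Longrightarrow\quad\ph_k(D)>0.
\end{equation}
Choose $i$ with $a=\ep_i(D)>0$, and put $b=\ph_i(D)$ and $S^\nu=\hat e_iD$. We are now in the situation of Section 3, and we use its notation.

The module $D\otimes\sgn$ is also a minimal counterexample. It belongs to the residue $-i$ and the transpose of $\nu$, and $\sigma_{-k}(D\otimes\sgn)=-\sigma_k(D)$. So the dual of each statement which we prove is true as well. Let $t',\alpha',\beta'$ be the numbers dual to $t,\alpha,\beta$. They satisfy \eqref{abt} and Lemma \ref{sl3} with $i-1$ in place of $j$.

\begin{lemma}\label{reduce}
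\begin{enumerate}
\item Every window of $\nu$ is justified.
\item $W_{c_s}$ is empty if and only if $s>t$, and $W_{c_s-1}$ is full if and only if $s\le N-t'$.
\item $t\le a$, $t'\le a$ and $t+t'\ge N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\nu$ has a removable $k$-node with $k\not\equiv i-1,i,i+1$. The crystal operators for $k$ and $i$ commute, so $\ep_k(D)>0$ and $\hat e_kD=\tilde f_i^{\,a}S^{\nu^{-k}}$. This is a Specht module by minimality. Passing from $\nu$ to $\nu^{-k}$ only moves beads inside windows. Hence $D$ is a Specht module by Lemma \ref{inside}, a contradiction.

(b) By (a), $C$ is the set of levels whose window is not empty. The first statement now follows from Lemma \ref{win}(b), and the second is its dual.

(c) Suppose $t>a$. Then $\ep_j(D)>0$, so $\beta=\ph_j(D)>0$ by \eqref{interior}. By Lemma \ref{sl3}(b), the Specht module $\hat e_i\hat e_jD$ has $\ep_j\ge1$ and $\ph_j\ge2$, contrary to Corollary \ref{P}. So $t\le a$, and dually $t'\le a$.

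The last inequality is clear if $t\ge N-1$. Otherwise all windows from level $c_{t+1}$ on are empty, by Lemma \ref{win}(b). Then $W_{c_{t+2}-1}$ is not full, and $t+2>N-t'$ by (b).
\end{proof}

\subsection{Two values for one content sum}

\begin{lemma}\label{pin}
Suppose $t\ge1$, and let $I$ be the set of levels of the nodes of $\nu[t]\setminus\nu$.
\begin{enumerate}
\item $\hat e_i\hat f_jD$ is a Specht module $S^\mu$. Runner $j$ of $\mu$ has its beads at the levels $B\cup C\cup I$, and runner $i$ of $\mu$ has holes at all the levels $c_s$.
\item $\sigma_i(D)\equiv\sigma_i(\nu[t])\pmod{p^m}$.
\end{enumerate}
Dually, if $t'\ge1$, then $\sigma_i(D)\equiv\sigma_i(\nu[a-t'])\pmod{p^m}$.
\end{lemma}

\begin{proof}
By Lemma \ref{sl3}(c), the liftable module $\hat e_i\hat f_jD$ has weight at most $w-t(\beta+b)<w$. So it is a Specht module $S^\mu$.

Call the first three positions of a level its \emph{triple}. On a Specht module, repeated application of $\hat e_i$ and $\hat e_j$ pushes the beads of each triple to its left end. For both $S^\mu$ and $S^\nu$ this process ends at the highest weight element of their common $sl_3$-crystal. Different diagrams have different Specht modules. Hence $\mu$ and $\nu$ agree outside the triples and have the same number of beads in each triple.

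There are $\beta+t$ triples with exactly two beads. The triples with exactly one bead are those at the levels in
$$Z=\{c_{t+1},\dots,c_N\}\cup(C\setminus A).$$
In these two kinds of triples together, $\nu$ has $\beta+N$ beads on runner $i-1$ and $\beta$ beads on runner $i$. By Lemma \ref{sl3}, $\mu$ has $a-t$ more $i$-nodes and $\beta+a-t$ more $j$-nodes than $\nu$. The corresponding numbers of beads for $\mu$ are therefore $\beta+t+b$ and $0$.

It follows that each triple of $\mu$ with two beads has them on runners $i-1$ and $j$. At $b$ of the levels in $Z$ the single bead is on runner $i-1$, and at the others it is on runner $j$.

These $b$ levels are the smallest ones in $Z$. For otherwise there are $l<l'$ in $Z$ with the bead on runner $j$ at level $l$ and on runner $i-1$ at level $l'$. Then runner $i-1$ has a hook from level $l$ to level $l'$, and the hole and the bead in the other two positions of triple $l$ contradict (J). By Lemma \ref{win}(a), every element of $C\setminus A$ exceeds $c_N$. So the $b$ levels are $c_{t+1},\dots,c_{t+b}$, which proves (a).

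Put $\kappa=\nu[t]$. Runner $j$ of $\kappa^{+j}$ has beads at the levels $B\cup C\cup I$. By (a), the diagrams $\kappa^{+j}$ and $\mu$ have the same windows and the same number of beads at each level, so they differ only in $i$-nodes. Runner $j$ of $\kappa^{-j}$ has beads at the levels $C\cap(B\cup I)=C\cap A$. So for the same reason $\kappa^{-j}$ and $(\nu^{+i})^{-j}$ differ only in $i$-nodes. By Lemmas \ref{pass} and \ref{sl3}(c), we have in $R$
$$\sigma_j(\hat f_jD)=\sigma_j(\mu)=\sigma_j(\kappa^{+j}),\qquad
\sigma_j(\hat e_jD)=\sigma_j(\hat e_j\hat f_iD)=\sigma_j(\kappa^{-j}).$$
Since $j+1\not\equiv i\pmod p$, we also have $\sigma_{j+1}(D)=\sigma_{j+1}(\nu)=\sigma_{j+1}(\kappa)$. Now compare Proposition \ref{sum} for $D$ with \eqref{diagramsum} for $\kappa$, which lies in the same block. All terms other than $\sigma_{j-1}=\sigma_i$ agree, and (b) follows.
\end{proof}

\begin{corollary}\label{bone}
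We have $b=1$ and $t+t'=a$, and $\sigma_i(D)\equiv\sigma_i(\nu[t])\pmod{p^m}$.
\end{corollary}

\begin{proof}
If $t=0$ or $t'=0$, then $t+t'\le a$ by Lemma \ref{reduce}(c).

Suppose that both are positive. Let $h_r$ be the number of hooks on runner $i$ of $\nu[r]$. In going from $\nu[r]$ to $\nu[r+1]$, one bead of this runner moves down from level $c_{r+b+1}$ to level $c_{r+1}$. Therefore
$$w\ge h_0>h_1>\dots>h_a\ge0,\qquad \sigma_i(\nu[r])-\sigma_i(\nu[r'])=p(h_r-h_{r'}).$$
By Lemma \ref{pin}, $p^{m-1}$ divides $h_t-h_{a-t'}$. Since $p^{m-1}>w$, this forces $t=a-t'$.

In all cases $a\ge t+t'\ge a+b-1$, which gives the first two statements. At least one of $t,t'$ is positive, so the last follows from Lemma \ref{pin}.
\end{proof}

\subsection{Reduction to one runner}
From now on $\kappa=\nu[t]$ and $c=c_{t+1}$. By Lemma \ref{reduce}(b), $W_{c-1}$ is full and $W_c$ is empty. Parts (a) and (c) of Lemma \ref{win} then give
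\begin{equation}\label{AB}
A\supseteq(-\infty,c],\qquad B\subseteq(-\infty,c).
\end{equation}

\begin{lemma}\label{one}
One of $t,t'$ is zero. If $t=0$, put $y=pc+i$. Then $y$ is the first hole of $\kappa$, and all beads of $\kappa$ after $y$ lie on runner $i$.
\end{lemma}

\begin{proof}
Suppose $t,t'\ge1$. By parts (b) and (d) of Lemma \ref{win}, the windows below level $c$ are full and the others are empty. Runner $i$ of $\kappa$ has beads at the levels $A\setminus\{c\}$. By \eqref{AB}, its first hole is at level $c$, and no bead on another runner follows this hole.

Consider the diagram $\mu$ of Lemma \ref{pin}. Its runner $j$ also has beads at the levels $B\cup C\cup I=A\setminus\{c\}$. This runner has a hook from level $c$ to level $c_N$, and runner $i$ of $\mu$ has a hole at level $c$. By (J), runner $j$ of $\mu$ is upper. The condition on $\ord_p$ in the definition of an upper runner depends only on the levels of its beads, so runner $i$ of $\kappa$ is upper too. Dually, runner $i-1$ of $\kappa$ is lower. Then $D$ is a Specht module by Lemma \ref{inside}, a contradiction.

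Now let $t=0$, so that $t'=a$ and $c=c_1$. By \eqref{AB}, $B=(-\infty,c)$. By Lemma \ref{win}(b), the windows from level $c$ on are empty. Hence $\nu$ has no addable $(i-1)$-node, that is, $\beta'=0$. The dual of Lemma \ref{sl3}(a) gives $\ph_{i-1}(D)=0$, and then $\alpha'=\ep_{i-1}(D)=0$ by \eqref{interior}.

Thus $\nu^{+i}$ has no removable $(i-1)$-node. It has beads on runner $i-1$ at all levels below $c$, and its windows are justified. So $W_{l-1}$ is full for all $l<c$. We know already that $W_{c-1}$ is full, and the description of $\kappa$ follows.
\end{proof}

\subsection{End of the proof}
Replacing $D$ by $D\otimes\sgn$ if necessary, we assume that $t=0$. Let $M$ be the lift of $D$ over $R$.

\begin{lemma}\label{cover}
$M$ is a quotient of $S^\kappa_{\Z_p}$.
\end{lemma}

\begin{proof}
Put $\la=\nu^{+i}$ and $V=E_iS^\la_{\Z_p}$. Since $b=1$, the module $F_iM$ is a lift of $S^\la$. By Lemma \ref{unique} it is isomorphic to $S^\la_{\Z_p}/p^mS^\la_{\Z_p}$. The counit $E_iF_iM\to M$ is nonzero modulo $p$, hence onto. We obtain a surjection $\pi:V\to M$.

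The diagram $\kappa$ is obtained from $\la$ by removing a node of content $y$. By Lemma \ref{one}, this is the removable node of least content. So there is also a surjection $V\to S^\kappa_{\Z_p}$; call its kernel $V'$.

Let $\xi$ be the endomorphism $L_{n+1}-y$ of $V$. The central element $\sigma_i$ of $\Z_pS_n$ acts on $V$ as $\sigma_i(\la)-L_{n+1}=\sigma_i(\kappa)-\xi$. Therefore $\xi V\subseteq V'$, and $\pi(\xi V)=0$ by Corollary \ref{bone}.

By Theorem \ref{Kl}, $\bar V$ has head $D$ and contains $D$ exactly $N$ times, and $\xi$ has nilpotency index $N$ on it. Each of the $N$ modules $\xi^r\bar V/\xi^{r+1}\bar V$, $0\le r<N$, is a nonzero quotient of $\bar V$. So each contains $D$ exactly once.

Let $P$ be the projective cover of $D$ over $\Z_pS_n$. By the case $r=0$, the $\Z_p$-module $\Hom(P,V/\xi V)$ is cyclic. It maps onto $\Hom(P,S^\kappa_{\Z_p})$, which is free, and which is nonzero because $S^\kappa$ is a quotient of $\bar V$. This map is therefore an isomorphism, and $\Hom(P,V'/\xi V)=0$. Every nonzero submodule of $M$ has $D$ as a composition factor, so $\pi(V')=0$.
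\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{one}, the nonzero rows of $\kappa$ have different lengths, so $\kappa$ is $p$-regular. By Lemma \ref{cover}, $D=D^\kappa$. Since $D$ is not a Specht module, $\rad S^\kappa\ne0$. By Lemma \ref{form}, $S^\kappa(1)=S^\kappa(m)=\rad S^\kappa$. Thus the left side of Theorem \ref{JS} for $\kappa$ is nonzero, and every simple module which occurs in it does so at least $m$ times.

On the right side, only beads and holes on runner $i$ at positions $\ge y$ can take part. Indeed, the beads after a hole all lie on that runner, and a hole on another runner gives coefficient zero. So the diagrams which occur again have nonzero rows of different lengths. The hook lengths involved are multiples of $p$ and are at most $pw<p^m$. Hence all coefficients have absolute value less than $m$.

Choose a diagram $\eta$ which is minimal in the dominance order among those with nonzero coefficient. Then $D^\eta$ occurs in $S^\eta$ once, and in no other Specht module of the sum. Its multiplicity is thus nonzero and less than $m$. This contradiction proves the theorem.
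\end{proof}

\section{Consequences and examples}

\subsection{Deformation rings}
Combining Theorem \ref{main} with Lemma \ref{unique}(c), we obtain:

\begin{corollary}\label{rings}
Let $p$ be odd, and let $D$ be a simple $\F_pS_n$-module of weight $w$.
\begin{enumerate}
\item If $D$ is one of the Specht modules of Theorem \ref{Fayers}, its universal deformation ring is $\Z_p$.
\item Otherwise the ring is $\Z/p^m$ for some $m$ with $p^m\le pw\le n$. If the block has abelian defect groups, the ring is $\F_p$.
\end{enumerate}
\end{corollary}

\subsection{The natural module}
Let $n=p^m$ with $m\ge2$, and let $D=D^{(n-1,1)}$. This module has weight $p^{m-1}$ and dimension $n-2$. It is not a Specht module, since $S_n$ has no irreducible character of that degree. The vectors in $(\Z/p^m)^n$ with coordinate sum zero, modulo the constant vectors, form a lift of $D$. By Theorem \ref{main}, $m(D)=m$. So both inequalities in Corollary \ref{rings}(b) are equalities here.

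This example also illustrates Lemma \ref{pin}. Take $i=-2$, so that $\nu=(n-2,1)$ and $a=b=t=t'=1$. The two neighbouring residues select the diagrams $(n-2,1,1)$ and $(n-1,1)$. Their content sums differ by $n$, which is the modulus up to which $D$ lifts.

\subsection{Alternating groups}
Let $k$ be the algebraic closure of $\F_p$, and let $W$ be its ring of Witt vectors.

\begin{corollary}
Let $p$ be odd, and let $E$ be a simple $kA_n$-module in a block covered by a block of $S_n$ of weight less than $p$. If $E$ lifts to $W/p^2W$, then it lifts to $W$.
\end{corollary}

\begin{proof}
The module $\Ind E$ is semisimple and lifts to $W/p^2W$. The obstruction to lifting modulo $p^2$ is compatible with direct sums and with extension of the residue field. Hence, by Theorem \ref{main}, a simple summand of $\Ind E$ has the form $S^\la\otimes k$. Let $U=S^\la_{\Z_p}\otimes W$.

If $\bar U$ stays simple on $A_n$, then $U$ is a lift of $E$. Otherwise $S^\la\cong S^\la\otimes\sgn$, and uniqueness of lifts gives an isomorphism $\theta:U\to U\otimes\sgn$. Its square is a unit scalar, which we can normalize to be 1. The two eigenspaces of $\theta$ are then $WA_n$-lattices which lift the two constituents of $\bar U$.
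\end{proof}

\end{document}
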